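\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H^2}
\newcommand{\TT}{\mathbb T}
\newcommand{\B}{\mathbb B}
\newcommand{\vn}{\mathsf n}
\newcommand{\xo}{\mathsf x^0}
\newcommand{\len}{\operatorname{len}}
\newcommand{\gir}{\operatorname{gir}}

\begin{document}

\title{Optimal Lower Bounds for the Margulis Invariants of Non-proper Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An affine deformation of a Schottky group can fail to act properly on $\R^3$ even though all of its Margulis invariants $\alpha(w)$ are positive. We determine how large these invariants can be, in terms of the translation length $\ell(w)$. For every hyperbolic one-holed torus there is a non-proper deformation with $\alpha(w)\geq e^{-\varphi^2\ell(w)}$ for all $w\neq1$, where $\varphi$ is the golden ratio, and this is optimal up to a constant factor. For every Schottky group of rank $r$ other than a pair of pants, the optimal exponent lies between two absolute multiples of $(\log r)/r$.
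\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A group of affine isometries of Minkowski space $\R^{2,1}$ that acts freely and properly is the fundamental group of a complete flat Lorentz manifold. Margulis~\cite{M} discovered that such a group can be free and non-abelian. His examples are \emph{affine deformations} of Schottky groups, obtained by giving translational parts to the generators. Throughout, $G\subset\operatorname{SO}(2,1)^0$ is a Schottky group of rank $r\geq2$, $S=\HH/G$ is the quotient surface, and $\ell(w)$ is the translation length of $w\in G$.

An affine deformation attaches to each $w\neq1$ a real number $\alpha(w)$, its \emph{Margulis invariant}. If the action is proper, these numbers all have the same sign~\cite{M}. How much positivity is needed for a converse?

When $S$ is a pair of pants, positivity on the three boundary curves is enough, by Jones~\cite{J} and Charette--Drumm--Goldman~\cite{CDG1}. Charette~\cite{C} showed that the one-holed torus behaves differently. Under a hypothesis on $G$ that she calls Property~C, she found for each $n$ a non-proper deformation with $\alpha>0$ on all words of length at most $n$. Charette--Drumm--Goldman~\cite{CDG2} and Gu\'eritaud~\cite{Gu} later showed that every non-peripheral simple closed curve on this surface contributes a side to the cone of proper deformations. Goldman--Labourie--Margulis--Minsky constructed non-proper deformations with $\alpha>0$ on the whole group, by inserting strips along arcs that accumulate on a lamination (see~\cite[\S1]{DGK2} and~\cite{DDGS}). In the other direction, Goldman--Labourie--Margulis~\cite{GLM} proved that an action is proper exactly when, up to sign, $\inf\alpha/\ell>0$.

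Thus $\alpha>0$ does not force properness, while $\alpha\geq c\,\ell$ does. In this paper we locate the threshold between these conditions. It is exponentially small. Let $\kappa(G)$ be the infimum of the numbers $\kappa>0$ for which $G$ has a \emph{non-proper} affine deformation satisfying
\[
\alpha(w)\geq e^{-\kappa\,\ell(w)}\qquad\text{for all }w\neq1 .
\]
A constant factor on the right would make no difference, since translational parts can be rescaled. We obtain:
\begin{itemize}
\item the exact value of $\kappa(G)$ for every one-holed torus;
\item the order of magnitude of $\kappa(G)$ for every surface, with constants independent of both the topology and the metric.
\end{itemize}

The link between the two sides of the problem is combinatorial. A non-proper deformation with $\alpha>0$ determines a lamination, and $\alpha(w)$ is exponentially small in the length of the subwords of $www\cdots$ that all occur in this lamination. We must therefore ask how short a periodic word can be if all its subwords of length $L$ occur in a given exchange of $k$ intervals. Counting gives the bound $kL$. We show that the correct order, as $L\to\infty$ along a suitable sequence, is $kL/\log k$.

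Several ingredients come from earlier work. The strips along infinite arcs are the idea of Goldman--Labourie--Margulis--Minsky, building on Thurston. The reduction to simple curves is quoted from Danciger--Gu\'eritaud--Kassel~\cite{DGK1}. The passage from periodic approximation to small Birkhoff sums is familiar in ergodic optimization~\cite{BQ,Je}. Trace estimates along the Farey tree, like those in our last step, appear in~\cite{MR,Gu,DLRT}.

Section~\ref{sec:properties} gives a lower and an upper estimate for the Margulis invariant. Section~\ref{sec:dynamics} solves the problem on interval exchanges and transfers it to the circle at infinity. In Section~\ref{sec:main} we prove the main theorem, in which $\varphi=(1+\sqrt5)/2$.

\begin{thm}\label{thm:main}
There are absolute constants $c_1,c_2>0$ such that the following hold for every Schottky group $G$ of rank $r\geq2$ for which $S$ is not a pair of pants.
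\begin{enumerate}
\item $G$ has a non-proper affine deformation with
\[
\alpha(w)\geq\exp\Big(-c_2\frac{\log r}{r}\,\ell(w)\Big)\qquad\text{for all }w\neq1 .
\]
\item Every non-proper affine deformation of $G$ with $\alpha>0$ has infinitely many conjugacy classes with
\[
\alpha(w)\leq\exp\Big(-c_1\frac{\log r}{r}\,\ell(w)\Big).
\]
\item If $S$ is a one-holed torus, $G$ has a non-proper affine deformation with $\alpha(w)\geq e^{-\varphi^2\ell(w)}$ for all $w\neq1$.
\item If $S$ is a one-holed torus, then for every non-proper affine deformation with $\alpha>0$ there is a constant $C$ such that $\alpha(w)\leq Ce^{-\varphi^2\ell(w)}$ for infinitely many simple closed geodesics $w$.
\end{enumerate}
In particular $c_1(\log r)/r\leq\kappa(G)\leq c_2(\log r)/r$, and $\kappa(G)=\varphi^2$ for every one-holed torus.
\end{thm}

Item (3) gives the conclusion of Charette's theorem for all $n$ at once and without Property~C. Items (2) and (4) are properness criteria. For instance, a positive lower bound on $\alpha$ already forces properness. We do not determine the exact value of $\kappa(G)$ when $r\geq3$.

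\section{Margulis invariant, estimates}\label{sec:properties}

Let $\B(x,y)=x_1y_1+x_2y_2-x_3y_3$. We view $\HH$ as the upper hyperboloid, with base point $o=(0,0,1)$. Its boundary is the unit circle, a point $\xi$ corresponding to the null vector $\vn_\xi=(\xi,1)$. Unless they are called absolute, constants may depend on the group, its generators and the deformation.

\subsection{Schottky groups and words}

A \emph{letter} is an element of a free basis of $G$ or the inverse of one. A \emph{Schottky system} is a family of disjoint closed arcs $A_a$ of the circle, one for each letter, such that $a$ maps the complement of $A_{a^{-1}}$ onto the interior of $A_a$. The geodesics spanning these arcs bound a fundamental polygon $\Pi$. Any $r$ disjoint arcs that cut the convex core of $S$ into a disk give such a system.

Limit points correspond to infinite reduced words $x_0x_1\cdots$, the point lying in the interior of $A_{x_0}$. A bi-infinite reduced word $x$ codes the geodesic from $\xi^-(x)=x_{-1}^{-1}x_{-2}^{-1}\cdots$ to $\xi^+(x)=x_0x_1\cdots$. These are the geodesics that join limit points and meet $\Pi$. The shift $\sigma$ moves the geodesic by $x_0^{-1}$. For cyclically reduced $w$, the periodic word $w^\infty$ codes the axis of $w$.

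Write $\len(w)$ for the number of letters of $w$, and $|w|=d(o,wo)$. The Cayley tree embeds quasi-isometrically in $\HH$, which gives the following standard facts.
\begin{itemize}
\item[(W1)] $|w|\asymp\len(w)$. If $vw$ is reduced, then $|vw|=|v|+|w|+O(1)$. If $w$ is cyclically reduced, then $\ell(w)=|w|+O(1)$.
\item[(W2)] If $v$ is the longest common prefix of two limit points, their distance on the circle is $\asymp e^{-|v|}$.
\end{itemize}

\subsection{The Margulis invariant}

An affine deformation is an action $x\mapsto wx+u(w)$, where $u(vw)=u(v)+vu(w)$. For distinct points $\xi^\pm$ of the circle, let $\xo(\xi^-,\xi^+)$ be the unit spacelike vector positively proportional to the Lorentz cross-product of $\vn_{\xi^-}$ and $\vn_{\xi^+}$. The sign of $\B(\vn_\xi,\xo)$ records on which side of the geodesic $(\xi^-,\xi^+)$ the point $\xi$ lies. The formula for the area of an inscribed triangle gives
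\begin{equation}\label{eq:triangle}
|\B(\vn_\xi,\xo(\xi^-,\xi^+))|=\frac{|\xi-\xi^-|\,|\xi-\xi^+|}{|\xi^+-\xi^-|}.
\end{equation}
Let $\xo_w$ be the vector of the oriented axis of $w$. The Margulis invariant is
\[
\alpha(w)=\B(wx+u(w)-x,\xo_w),
\]
for any $x\in\R^{2,1}$. It is invariant under conjugation, and $\alpha(w^n)=|n|\,\alpha(w)$.

We quote two results.

\begin{thm}[Goldman--Margulis \cite{GM}]\label{thm:GM}
For every affine deformation there is a smooth path of Schottky representations $\rho_t$, starting at the inclusion, such that $\alpha(w)=\frac12\frac{d}{dt}\big|_{t=0}\ell(\rho_t(w))$ for all $w\neq1$.
\end{thm}

\begin{thm}[{\cite{GLM} and \cite[Theorem 1.1 and \S1.5]{DGK1}}]\label{thm:simple}
If the infimum of $\alpha(w)/\ell(w)$ over all simple closed geodesics, including the boundary curves, is positive, then the action is proper.
\end{thm}

\subsection{A lower estimate}

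The next lemma is a form of the infinitesimal strip construction (compare~\cite[\S2.1]{DGK2}), with the waist of each strip at infinity.

\begin{lemma}\label{lem:strip}
Let $\beta_1,\dots,\beta_n$ be geodesics, where $\beta_i$ joins a point $\eta_i$ outside the limit set to a point $\xi_i$. There is an affine deformation of $G$ with these properties.
\begin{enumerate}
\item If $\beta_i$ crosses the axis $(\xi^-,\xi^+)$ of $w$, then $\alpha(w)\geq\frac12|\xi_i-\xi^-|\,|\xi_i-\xi^+|$.
\item If some geodesic joining two limit points crosses no translate of any $\beta_i$, then the action is not proper.
\end{enumerate}
\end{lemma}

\begin{proof}
First consider a single geodesic $\beta$, from $\eta$ to $\xi$. Let $\chi$ be the indicator function of one of the half-planes it bounds. For $p\in\HH$, set
\[
\Phi(p)=\sum_{g\in G}\big(\chi(g^{-1}p)-\chi(g^{-1}o)\big)\,g\vn_\xi .
\]
Let $p$ range over a ball about $o$. Only those $g$ for which $g\beta$ meets the ball contribute. For these, $g^{-1}o$ is within bounded distance of a point $\beta(t)$, where $t$ is arclength towards $\xi$, and
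\[
\|g\vn_\xi\|\asymp|\B(\vn_\xi,g^{-1}o)|\asymp e^{-t}.
\]
Since $\eta$ is not a limit point, $t$ is bounded below. By discreteness, each unit interval of $t$ accounts for a bounded number of elements $g$. So the series converges absolutely, and $\Phi$ is bounded on compact sets.

Put $u(w)=\Phi(wo)$. Reindexing the series gives $\Phi(wp)=w\Phi(p)+u(w)$, so $u$ is an affine deformation. Take $p$ on the axis of $w$ and on no translate of $\beta$. Then
\[
\alpha(w)=\sum_g\big(\chi(g^{-1}wp)-\chi(g^{-1}p)\big)\,\B(g\vn_\xi,\xo_w).
\]
The non-zero terms are those for which $g\beta$ crosses $[p,wp]$. The signs of both factors are determined by the side of the axis on which $g\xi$ lies, and both change with that side. Hence, for one of the two choices of half-plane, all these terms are positive for all $w$.

For several geodesics, add the maps $\Phi$. If $\beta_i$ crosses the axis of $w$, we may choose $p$ so that the crossing is in $[p,wp]$. Then (1) follows from~\eqref{eq:triangle}.

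On a geodesic as in (2), $\Phi$ has a constant value $q$. This geodesic stays within bounded distance of $Go$, so infinitely many of its translates meet a fixed ball. Thus infinitely many elements of the affine group send $q$ into a fixed bounded set.
\end{proof}

\subsection{An upper estimate}

By a \emph{lamination} we mean a closed shift-invariant set of bi-infinite reduced words whose geodesics do not cross one another.

\begin{prop}\label{prop:upper}
Suppose that $\alpha>0$ and that the action is not proper. Then there is a shift-invariant probability measure $\nu$ whose support $\Lambda$ is a lamination, closed under inversion and without periodic words, with the following property. If $w$ is cyclically reduced, and every shift of $w^\infty$ begins with a word $v$ that occurs in $\Lambda$ and has $|v|\geq R$, then
\[
\alpha(w)\leq C\len(w)\,e^{-R/2}.
\]
\end{prop}

\begin{proof}
We use the classical arguments of Sinai and Ma\~n\'e (see~\cite{Bo,Je}), keeping track of the modulus of continuity. Set
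\[
\psi_0(x)=\B\big(u(x_0),\xo(\xi^-(x),\xi^+(x))\big).
\]
Expanding $u(w)$ by the cocycle rule shows that $\alpha(w)$ is the sum of $\psi_0$ over one period of $w^\infty$. This is the addition formula of Drumm--Goldman, as in~\cite{C}. For fixed $x_0$, the function $\psi_0$ is smooth in $(\xi^-,\xi^+)$ on a product of two disjoint compact arcs.

Fix an admissible past for each letter. Let $x^*$ be $x$ with its past replaced by the one chosen for $x_0$, and define
\[
\psi_1(x)=\psi_0(x^*)+\sum_{j\geq0}\big[\psi_0(\sigma^{j+1}x^*)-\psi_0(\sigma^j(\sigma x)^*)\big].
\]
By (W2), the $j$th term is $O(e^{-|x_1\cdots x_j|})$. We have $\psi_1=\psi_0-H+H\circ\sigma$, where $H(x)=\sum_{j\geq0}[\psi_0(\sigma^jx)-\psi_0(\sigma^jx^*)]$. So $\psi_1$ has the same periodic sums as $\psi_0$, and it depends only on $x_0x_1\cdots$.

Suppose that $x$ and $y$ both begin with $v=x_0\cdots x_{n-1}$. For $j\leq n-2$, the difference of their $j$th terms is a mixed second difference of $\psi_0$. It is therefore
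\[
O\big(e^{-|x_1\cdots x_j|}\,e^{-|x_{j+1}\cdots x_{n-1}|}\big)=O(e^{-|v|}).
\]
The remaining terms contribute $O(e^{-|v|})$ in all. Hence
\begin{equation}\label{eq:modulus}
|\psi_1(x)-\psi_1(y)|\leq Cn\,e^{-|v|}\leq C'e^{-|v|/2}.
\end{equation}

Any reduced word becomes cyclically reduced after adding at most one letter. Since periodic sums are positive, \eqref{eq:modulus} shows that all Birkhoff sums of $\psi_1$ are bounded below by one constant. So, on one-sided words,
\[
V(x)=\inf\Big\{\sum_{i<n}\psi_1(\sigma^iy)\ :\ n\geq0,\ \sigma^ny=x\Big\}
\]
is finite, and $V(\sigma x)\leq V(x)+\psi_1(x)$. Two words with the same first letter admit the same prefixes. By (W1) and a geometric series, $V$ thus satisfies a bound $O(e^{-|v|/2})$ as in~\eqref{eq:modulus}. The function
\[
\psi=\psi_1+V-V\circ\sigma
\]
is non-negative, satisfies the same kind of bound, and has periodic sums $\alpha(w)$.

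By Theorem~\ref{thm:simple}, there are simple closed geodesics $w_n$ such that $\alpha(w_n)/\len(w_n)\to0$. Let $\nu$ be a limit of the uniform measures on the orbits of $w_n^\infty$ and $(w_n^{-1})^\infty$. Crossing is an open condition, so the support $\Lambda$ of $\nu$ is a lamination. Since $\int\psi\,d\nu=0$, the function $\psi$ vanishes on $\Lambda$. As $\alpha>0$, there is no periodic word in $\Lambda$. Finally, for $w$ as in the statement, $\psi\leq Ce^{-R/2}$ at each shift of $w^\infty$.
\end{proof}

\section{Symbolic dynamics of interval exchanges}\label{sec:dynamics}

Let $T$ be an exchange of $k$ half-open intervals $I_1,\dots,I_k$ of $[0,1)$, so that $T$ is a bijection that translates each $I_i$. Let $\mu$ be Lebesgue measure. The \emph{itinerary} of a point lists the intervals visited by its orbit. A finite word is \emph{allowed} if it occurs in an itinerary.

The points whose itinerary begins with a given allowed word of length $L$ form a half-open interval, called a \emph{cell of level $L$}. There are at most $kL$ such cells. They are the vertices of the \emph{Rauzy graph} of level $L$, which has an arrow $Y\to Y'$ whenever $TY$ meets $Y'$.

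\begin{defn}
The \emph{girth} $\gir(L)$ is the least length of a directed cycle in the Rauzy graph of level $L$. Equivalently, it is the least period of a periodic word all of whose subwords of length $L+1$ are allowed.
\end{defn}

\subsection{Every interval exchange has short cycles}

\begin{prop}\label{prop:short}
There is an absolute constant $C_0$ such that every exchange of $k\geq2$ intervals satisfies
\[
\liminf_{L\to\infty}\frac{\gir(L)}{L}\leq C_0\,\frac{k}{\log k}.
\]
\end{prop}

The idea is that large girth at level $L$ forces many orbits to pass close to discontinuities twice in quick succession. Kac's formula limits the total amount of such behaviour over all levels.

\begin{proof}
Since $\gir(L)\leq kL$, we may assume that $k$ exceeds any given absolute constant. Suppose that $\gir(L)>KL$ for all large $L$, where $K$ is a multiple of $400$ and $k/\log k\leq K\leq k$. It suffices to bound $K$ by an absolute multiple of $k/\log k$.

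Let $\delta>0$ be small, and add modulo $1$. Let $E$ be the set of $x$ such that $(x,x+\delta]$ contains an endpoint of some $I_i$. Then $\mu(E)\leq k\delta$. If $x\notin E$, then $x$ and $x+\delta$ lie in the same $I_i$, and $T(x+\delta)=Tx+\delta$. Set
\[
B_L=\{x\ :\ T^ix\in E\text{ and }T^{-j}x\in E\text{ for some }0\leq i<L,\ 1\leq j\leq L\}.
\]
Let $\rho_E$ be the first return time to $E$. Each point of $B_L$ lies on an excursion from $E$ of length less than $2L$, so $\mu(B_L)\leq\int_{E\cap\{\rho_E<2L\}}\rho_E\,d\mu$. Summing over powers of two, we get
\begin{equation}\label{eq:budget}
\sum_{L=1,2,4,\dots}\frac{\mu(B_L)}{L}\leq4\mu(E)\leq4k\delta .
\end{equation}

\smallskip\noindent
\textbf{Claim.} \emph{If $\delta$ is small enough and $k^{-7/4}\leq L\delta\leq k^{-5/4}$, then $\mu(B_L)\geq KL\delta/80000$.}
\smallskip

At least $\frac12\log_2k-1$ powers of two lie in this range. So the Claim and~\eqref{eq:budget} give the required bound on $K$.

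Suppose that the Claim fails for some $L$. Put
\[
N=\frac{KL}{4},\qquad M=\frac{N}{100},\qquad L'=\Big\lfloor\frac{M}{100k}\Big\rfloor,\qquad N'=KL'.
\]
Since $\delta$ is small, $L$ and $L'$ are large, and $K^2L/(80000k)\leq N'\leq N$. Our assumption is that $\mu(B_L)<M\delta/200$.

\emph{Step 1: good points.} Divide $[0,1)$ into $M$ equal half-open intervals, called \emph{blocks}. A \emph{piece} is the intersection of a block with a cell of level $L$. Call a point $x$, in a block $Q$, \emph{good} if:
\begin{itemize}
\item[(a)] $\mu(B_L\cap Q)<\delta/2$;
\item[(b)] $Q$ is contained in a cell of level $L'$;
\item[(c)] the first return time of $x$ to $Q$ is at most $N$;
\item[(d)] $x$ and its first return to $Q$ both lie in pieces of length at least $\delta$.
\end{itemize}
Each of (a) and (b) fails for at most $M/100$ blocks. By Kac's formula, the return time to a block has integral at most $1$ over that block. So (c) fails on a set of measure at most $M/N=1/100$. There are at most $kL+M\leq2kL$ pieces, and first return maps preserve measure. So (d) fails on a set of measure at most $4kL\delta\leq4k^{-1/4}$. Hence the good points have measure at least $1/2$.

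By (b), the orbit of a good point up to its first return gives a closed path in the Rauzy graph of level $L'$. The return time is therefore greater than $N'$.

By averaging, there is a point $z$ such that at least $N'/2$ of the points $T^{-j}z$, $1\leq j\leq N'$, are good. These good points lie in distinct blocks, because their return times exceed $N'$. Their first returns are of the form $T^iz$ with $0<i\leq N$.

\emph{Step 2: an almost invariant set.} Let $J_t$ be the union of the cells of level $L$ that can be reached from the cell of $z$ by a directed path of length at most $t$. Then $J_t\cup TJ_t\subset J_{t+1}$. For some $t\in[N,2N)$ we have $\mu(J_{t+1}\setminus J_t)\leq1/N$. The set $J=J_t$ then satisfies
\[
\mu(J\,\triangle\,T^{-1}J)\leq2/N .
\]
Let $D$ be the set of $x$ such that exactly one of $x$ and $x+\delta$ is in $J$. We estimate $\mu(D\setminus B_L)$ in two ways.

\emph{Step 3: an upper bound.} Let $x\in D\setminus B_L$. As $x$ and $x+\delta$ lie in different cells of level $L$, we have $T^ix\in E$ for some $0\leq i<L$. So $T^{-j}x\notin E$ for all $1\leq j\leq L$. Put $y=T^{-L}x$. Then $y$ and $y+\delta$ lie in the same cell, and $T^L(y+\delta)=x+\delta$. Hence one of $y$ and $y+\delta$ lies in $J\,\triangle\,T^{-L}J$, a set of measure at most $2L/N$. Therefore
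\[
\mu(D\setminus B_L)\leq4L/N=16/K .
\]

\emph{Step 4: a lower bound.} Let $T^{-j}z$ be one of the good points of Step~1, and let $Q$ be its block. Its first return lies in $J$. The point itself does not, since otherwise there would be a cycle of length at most $t+j\leq3N<KL$. By (d), $Q$ contains an interval of length $\delta$ inside $J$ and another outside $J$. Every maximal progression of step $\delta$ in $Q$ meets both intervals, and so meets $D$. Thus $\mu(D\cap Q)\geq\delta$. By (a), and summing over the blocks,
\[
\mu(D\setminus B_L)\geq N'\delta/4 .
\]

Steps 3 and 4 give $L\delta\leq10^7k/K^3\leq10^7(\log k)^3/k^2$. For large $k$, this contradicts $L\delta\geq k^{-7/4}$.
\end{proof}

\subsection{Rotations without short cycles}\label{sec:rotation}

Let $\theta=1/\varphi$, and consider the linear flow on $\TT=\R^2/\Z^2$ with velocity $(\theta,1)$. Its return map $T$ to the circle $y=0$ is the rotation by $\theta$.

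Let $Z\subset\TT$ be a finite set of rational points containing $0$. Distinct points of $Z$ lie on distinct flow lines. Cut $[0,1)$ at the $|Z|$ points whose trajectories reach $Z$ at a time in $(0,1]$. This makes $T$ an exchange of $k=|Z|+1$ intervals, which we denote by $T_Z$. It has the following property:
\begin{equation}\label{eq:keane}
\text{if $p$ is a cut point and $j\geq0$, then $T^{-j}p$ is not the left end of any $TI_i$.}
\end{equation}
Indeed, $T^{-j}p$ lies strictly before a point of $Z$ on its flow line, while these left ends lie at or after points of $Z$.

Let $F_0=0$, $F_1=1,\dots$ be the Fibonacci numbers, and let $v_j=(F_{j-1},F_j)$. Fix $s\geq1$ and put $m=F_s$. Let $Z_s$ be the union of the subgroups of $\TT$ generated by $v_1/m,\dots,v_s/m$. Then $|Z_s|\leq sm$. The identity $F_{j+s}=F_jF_{s-1}+F_{j+1}F_s$ gives $v_{j+s}\equiv F_{s-1}v_j\pmod m$. Hence $Z_s$ contains all multiples of $v_j/m$ for \emph{every} $j\geq1$.

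\begin{prop}\label{prop:long}
Suppose that $Z\supset Z_s$. If $j\geq1$ and $mL\geq F_{j+1}$, then $T_Z$ has $\gir(L)\geq F_j$. In particular, $\gir(L)>mL/3$ for all $L\geq1$.
\end{prop}

Since $k$ can be taken of order $m\log m$, this shows that Proposition~\ref{prop:short} is sharp up to the constant.

\begin{proof}
Take a cycle of length $n$ at level $L$. It gives points $t_i$, $i\in\Z/n$, such that $Tt_i$ and $t_{i+1}$ lie in the same cell. We may choose them off the flow lines through $Z$. Flow from $t_i$ to $Tt_i$, move horizontally to $t_{i+1}$, and continue. This produces a closed curve in $\TT$, of homology class $(p,n)$ say, whose height never decreases. It avoids the \emph{slits}
\[
\{z-t(\theta,1):0<t\leq L\},\qquad z\in Z,
\]
because the slits meet the circle $y=0$ only at endpoints of cells.

Lift the curve to $\R^2$. The function $\tau(x,y)=x-\theta y$ is constant on each slit. Let $v=(v',v'')$ be $v_j$ or $v_{j+1}$, and suppose that $\tau(v)>0$. For $z\in\Z^2$, the points $z_i=z+iv/m$ all project to $Z$. Their heights $y_i$ are spaced by $v''/m\leq L$, so the slit of $z_i$ covers the heights $[y_{i-1},y_i)$.

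If the curve has $\tau<\tau(z_i)$ at some height in this range, then the inequality persists throughout the range. On reaching height $y_i$, the curve therefore has $\tau<\tau(z_{i+1})$. Choose $z$ so far to the right that the inequality holds initially. By induction it holds for ever, and letting the height tend to infinity gives $p/n\leq v'/v''$. In the same way, $\tau(v)<0$ gives $p/n\geq v'/v''$.

The numbers $\tau(v_j)$ and $\tau(v_{j+1})$ have opposite signs, so $(p,n)$ lies in the cone spanned by $v_j$ and $v_{j+1}$. These vectors form a basis of $\Z^2$, so $n\geq F_j$. For the last assertion, take $j$ maximal and use $F_{j+2}\leq3F_j$.
\end{proof}

\subsection{Ordering on the circle at infinity}

Think of the circle at infinity as a top arc and a bottom arc, each ordered from left to right. We say that $T_Z$ is \emph{realized} in a Schottky group $G_0$ if $G_0$ has a Schottky system, with generators $a_1,\dots,a_k$ and possibly others, such that:
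\begin{itemize}
\item the arcs $A_{a_i}$ lie on the top, in the order of the intervals $I_i$;
\item the arcs $A_{a_i^{-1}}$ lie on the bottom, in the order of the intervals $TI_i$.
\end{itemize}
The arcs of the other generators may lie anywhere.

We write itineraries in the letters $a_1,\dots,a_k$, and call a word \emph{positive} if it uses only these letters. The two-sided itinerary of $t\in[0,1)$ codes a geodesic from $\xi^-(t)$ on the bottom to $\xi^+(t)$ on the top, which we call a \emph{leaf}. Both $T|_{I_i}$ and $a_i$ preserve orientation, so $\xi^+(t)$ and $\xi^-(t)$ move weakly to the right as $t$ increases.

\begin{prop}\label{prop:lower}
Let $T_Z$ be realized in $G_0$, and let $G$ be a Schottky group containing $G_0$ with finite index. Suppose that, for some leaf, every $G$-translate is a $G_0$-translate of a leaf. Then $G$ has a non-proper affine deformation such that, for some $c>0$ and all cyclically reduced $w\neq1$ in $G_0$:
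\begin{enumerate}
\item $\alpha(w)\geq c$ if neither $w$ nor $w^{-1}$ is positive;
\item $\alpha(w)\geq ce^{-|f|}$ if $w$ is positive and $f$ is a subword of $w^\infty$ that is not allowed.
\end{enumerate}
\end{prop}

\begin{proof}
For the cut point $p$ between $I_i$ and $I_{i+1}$, choose a point $\eta_p$ between $A_{a_i}$ and $A_{a_{i+1}}$, outside all the arcs of the system. Let $\beta_p$ join $\eta_p$ to $\xi^-(p)$. Apply Lemma~\ref{lem:strip} to $G$, using the geodesics $\beta_p$ and the sides of the polygon $\Pi$ of $G_0$ that belong to the other generators.

To prove non-properness, it suffices to show that none of these geodesics crosses a $G_0$-translate of a leaf. This is clear for the sides, because itineraries contain no other generator. The tiles met by $\beta_p$ are the $v^{-1}\Pi$, where $v$ consists of the last $n\geq0$ letters of the past itinerary of $p$. The translates of leaves that meet $\Pi$ are the leaves themselves. So we need only check that $v\beta_p$ crosses no leaf.

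Put $q=T^{-n}p$. The endpoints of $v\beta_p$ are $v\eta_p$ and $\xi^-(q)$. If $t\geq q$, then $\xi^+(t)$ is to the right of $v\eta_p$. Indeed, either the itinerary of $t$ begins with $v$ and $T^nt\geq p$, or $t$ lies to the right of the cell of $v$. Also, $\xi^-(t)$ is weakly to the right of $\xi^-(q)$. If $t<q$, both statements hold with ``left'' in place of ``right''. So there is no crossing.

We prove (1), replacing $w$ by conjugates as needed. If $w$ involves another generator, its axis crosses the corresponding side, whose endpoints are at positive distance from the limit set. Otherwise $w^\infty$ contains a subword $a_i^{-1}a_j$ with $i\neq j$, and we may assume that the axis joins $A_{a_i}$ to $A_{a_j}$. It then crosses some $\beta_p$, and $\xi^-(p)$ is at a definite distance from both its ends. In both cases Lemma~\ref{lem:strip} gives $\alpha(w)\geq c$.

For (2), let $va_i$ be a shortest subword of $f$ that is not allowed. The points whose past itinerary ends with $v$ form a non-empty half-open interval $Y$, disjoint from $I_i$. Let $p$ be the endpoint of $I_i$ facing $Y$. It is a cut point, and $p\notin Y$ by~\eqref{eq:keane}. Say that $Y$ is to the left of $p$, the other case being symmetric.

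Conjugate $w$ so that this occurrence of $a_i$ is its first letter, and let $(\xi^-,\xi^+)$ be its axis. Then $\xi^+\in A_{a_i}$ is to the right of $\eta_p$. The word $\xi^-$ begins with $v^{-1}$, as do the words $\xi^-(t)$ for $t\in Y$, while $\xi^-(p)$ does not. So $\xi^-$ is to the left of $\xi^-(p)$, and the axis crosses $\beta_p$. By (W1) and (W2),
\[
|\xi^-(p)-\xi^-|\geq ce^{-|f|},\qquad|\xi^-(p)-\xi^+|\geq c .
\]
Lemma~\ref{lem:strip} completes the proof.
\end{proof}

\section{Main theorem}\label{sec:main}

We now prove the four items of Theorem~\ref{thm:main} in order.

\subsection{The construction in rank $r$}

\begin{proof}[Proof of (1)]
Let $s$ be the largest integer with $sF_s\leq r/2$, and let $m=F_s$. Then $m$ is at least an absolute multiple of $r/\log r$. We first realize $T_Z$, for some $Z\supset Z_s$, in $G$ or in a subgroup of index two.

Push the points of $Z\setminus\{0\}$ that lie on the circle $y=0$ slightly backwards along their flow lines. Then $\TT\setminus Z$ retracts onto a ribbon graph with one vertex, the transversal $(0,1)$. It has one edge for each $I_i$, leaving the top of the vertex at $I_i$ and returning to the bottom at $TI_i$. In any hyperbolic structure with funnels on $\TT\setminus Z$, the arcs dual to these edges give a Schottky system realizing $T_Z$. The leaves are obtained by straightening flow lines.

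Suppose that $S$ has genus $g\geq1$ and $b$ ends, so that $r=2g+b-1$. Since $g+b-1\geq r/2$, we can choose $Z\supset Z_s$ with $g+b-1$ points. Add $g-1$ edges to the ribbon graph, each joining two different boundary components. The resulting surface has genus $g$ and $b$ boundary components, so $T_Z$ is realized in $G_0=G$.

Suppose that $S$ has genus $0$, so that $r\geq3$. Choose $Z=-Z$ with $2r-2$ points, containing $Z_s$ and the three points of order two. This is possible because $\lfloor r/2\rfloor+3\leq2r-2$. The quotient of $\TT\setminus Z$ by $z\mapsto-z$ is a sphere with $r+1$ punctures, which we identify with $S$. Then $T_Z$ is realized in a subgroup $G_0$ of index two. The involution permutes the flow lines that miss $Z$, so the hypothesis of Proposition~\ref{prop:lower} holds.

In both cases, take the deformation given by that proposition. To estimate it, we compare $|v|$ with $\len(v)$ for allowed words $v$. For fixed $n$, the displacement of the first $n$ letters of an itinerary is a step function on the circle. Its Birkhoff averages under the irrational rotation $T$ converge uniformly. Cut a long allowed word into words of length $n$, average over the $n$ possible offsets, and use (W1). Letting $n\to\infty$, we find $\lambda>0$ such that
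\begin{equation}\label{eq:mean}
|v|/\len(v)\to\lambda\quad\text{uniformly as }\len(v)\to\infty .
\end{equation}

Let $w\in G_0$ be positive. Let $L\geq0$ be the largest integer such that all subwords of $w^\infty$ of length $L+1$ are allowed. By Proposition~\ref{prop:long}, $L$ is finite and $\len(w)>mL/3$. Some subword $f$ of length $L+2$ is not allowed.

If $L$ is large, then~\eqref{eq:mean} gives $|f|\leq2\lambda L$. Cutting a high power of $w$ into words of length $L$, it also gives $\ell(w)\geq\lambda\len(w)/2$. If $L$ is bounded, so is $|f|$. In all cases
\[
|f|\leq12\,\ell(w)/m+O(1).
\]
Proposition~\ref{prop:lower} now gives $\alpha(w)\geq ce^{-12\ell(w)/m}$ for all $w\neq1$ in $G_0$. Applying this to squares, we get $\alpha(w)\geq\frac c2e^{-24\ell(w)/m}$ for all $w\neq1$ in $G$. Rescaling $u$ removes the constant.
\end{proof}

\subsection{The converse in rank $r$}

\begin{proof}[Proof of (2)]
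Let $\nu$ and $\Lambda$ be given by Proposition~\ref{prop:upper}. The measure $\nu$ has no atoms, since $\Lambda$ has no periodic word.

For each letter $a$, the geodesics of $\Lambda$ with $x_0=a$ cross a side of $\Pi$. Order them from left to right, and use $\nu$ to parametrize them by an interval. Lay these intervals end to end. Because the geodesics do not cross, those with given $x_0x_1$ form a subinterval, and the shift translates it onto another subinterval. The two-letter words of $\Lambda$ give non-crossing oriented chords between the $2r$ sides of $\Pi$, so there are at most $2(4r-3)$ of them. We obtain an exchange $T_0$ of at most $8r$ intervals, whose itineraries spell words of $\Lambda$. It has no periodic point.

Next we adjust the time scale to hyperbolic length. The first return map of $T_0$ to an interval $I$ is an exchange of $d\leq8r+2$ intervals, on each of which the word read before returning is constant~\cite[Ch.~5, \S3]{CFS}. Call these words $w_1,\dots,w_d$, and put $h_i=\lceil|w_i|\rceil$. If $I$ is short enough, all the $w_i$ are long. Then $h_i\geq3$, and by (W1) every reduced concatenation satisfies
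\begin{equation}\label{eq:heights}
\tfrac12(h_{i_1}+\dots+h_{i_n})\leq|w_{i_1}\cdots w_{i_n}|\leq h_{i_1}+\dots+h_{i_n}.
\end{equation}

Let $T$ be the tower map over the first return map, with $h_i$ floors over the $i$th interval. Lay out the base $I$ first, then the remaining floors of each tower consecutively, and rescale to total length one. Then $T$ is an exchange of $3d$ intervals: for each tower, its ground floor, the union of its middle floors, and its top floor.

By Proposition~\ref{prop:short}, there is an absolute constant $C_1$ such that, for arbitrarily large $L$, the Rauzy graph of $T$ has a cycle of length
\[
n\leq C_1\frac{r}{\log r}\,L .
\]
Once $L>2\max h_i$, this cycle runs through whole towers. It spells a cyclically reduced word $w$, a concatenation of words $w_i$ of total height $n$. Thus $\ell(w)\leq n$ and $\len(w)=O(n)$.

Every run of consecutive towers along the cycle with total height at most $L$ spells a word occurring in $\Lambda$. By~\eqref{eq:heights}, Proposition~\ref{prop:upper} applies with $R=L/2-O(1)$. For large $L$, it gives
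\[
\alpha(w)\leq Cn\,e^{-L/4}\leq e^{-L/5}\leq\exp\Big(-\frac{\log r}{5C_1r}\,\ell(w)\Big).
\]
These values of $\alpha$ are positive and tend to zero, so infinitely many conjugacy classes occur.
\end{proof}

\subsection{The one-holed torus}

We use two classical facts about Sturmian words, the itineraries of rotations viewed as exchanges of two intervals (see~\cite[Ch.~2]{Lo} and~\cite{Se}).
\begin{itemize}
\item[(S1)] Let $p/q$ be an endpoint of a Farey interval containing an irrational $\omega\in(0,1)$. The allowed words of length $q-1$ for the rotation by $\omega$ are the cyclic permutations of the periodic itinerary of the rotation by $p/q$, each with its last letter deleted.
\item[(S2)] Let $g,h$ be Schottky generators for a one-holed torus. After replacing $h$ by $h^{-1}$ if necessary, a measured lamination without closed leaves is coded by the Sturmian words in $g,h$ of some irrational slope, and their inverses.
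\end{itemize}
We also use the following observation. If $D_{j+1}=D_j+D_{j-1}+O(1)$, then
\begin{equation}\label{eq:fib}
D_{j+1}=\varphi D_j+O(1).
\end{equation}
Indeed, the differences $e_j=D_{j+1}-\varphi D_j$ satisfy $e_j=-e_{j-1}/\varphi+O(1)$, so they are bounded.

\begin{proof}[Proof of (3)]
Take $Z=Z_1=\{0\}$, so that $m=1$, and use the deformation from the proof of (1). Let $D_j$ be the translation length of the periodic itinerary of the rotation by $F_{j-1}/F_j$. By (S1) and (W1), every allowed word $v$ of length $F_j-1$ has $|v|=D_j+O(1)$. Since
\[
F_{j+1}-1=(F_j-1)+1+(F_{j-1}-1),
\]
we have $D_{j+1}=D_j+D_{j-1}+O(1)$. By~\eqref{eq:fib}, $D_{j+2}=\varphi^2D_j+O(1)$.

Let $w$ be positive, and define $L$ and $f$ as in the proof of (1). If $L=0$, then $|f|$ is bounded. Otherwise, choose $j\geq1$ with $F_{j+1}\leq L<F_{j+2}$. By Proposition~\ref{prop:long}, $\len(w)\geq F_j$. So $w$ begins with an allowed word of length $F_j-1$, and $\ell(w)\geq D_j-O(1)$. Deleting the last two letters of $f$ leaves an allowed word of length at most $F_{j+2}-1$. Hence
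\[
|f|\leq D_{j+2}+O(1)\leq\varphi^2\ell(w)+O(1).
\]
Apply Proposition~\ref{prop:lower} and rescale $u$.
\end{proof}

\begin{proof}[Proof of (4)]
Let $\Lambda$ be given by Proposition~\ref{prop:upper}, and let $\omega$ be its slope, as in (S2). Follow the Farey intervals containing $\omega$. This gives bases $(a_i,b_i)$ of $G$, starting with $(g,h)$, where at each step one of the two elements is replaced by $a_ib_i$. All of them are positive words in $g,h$ and represent simple closed geodesics. Both $\ell(a_i)$ and $\ell(b_i)$ tend to infinity.

By (S1), Proposition~\ref{prop:upper} applies to $a_i$ and to $b_i$, with $R$ comparable to their respective lengths. So
\[
M_i:=\max\{\alpha(a_i),\alpha(b_i)\}\longrightarrow0 .
\]
Put $\ell_i=\ell(a_i)+\ell(b_i)$. By (W1), $\ell(a_ib_i)=\ell_i+O(1)$. We claim that
\begin{equation}\label{eq:defect}
\alpha(a_ib_i)=\alpha(a_i)+\alpha(b_i)+O(e^{-\ell_i}).
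\end{equation}

Let $X,Y,W$ be half the translation lengths of $a_i,b_i,a_ib_i$. Put $P=\sinh X\sinh Y$, so that $P\asymp e^{X+Y}$. Let $\vartheta$ be the angle between the oriented axes of $a_i$ and $b_i$, and let $\ell_\partial$ be the length of the boundary geodesic. The trace formulas for a product and a commutator read
\[
\cosh W=\cosh X\cosh Y+P\cos\vartheta,\qquad P\sin\vartheta=Q:=\cosh(\ell_\partial/4).
\]
For large $i$ we have $\cos\vartheta>0$, since otherwise $W=|X-Y|+O(1)$. Therefore
\[
\cosh(X+Y)-\cosh W=P-\sqrt{P^2-Q^2}.
\]
Differentiate this identity along the path of Theorem~\ref{thm:GM}. The derivatives $X'=\alpha(a_i)$, $Y'=\alpha(b_i)$ and $Q'$ are bounded, and so $P'=O(P)$. The right-hand side and its derivative are thus both $O(1/P)$. In particular, $\sinh(X+Y)-\sinh W=O(1/P)$. It follows that
\[
(X'+Y'-W')\sinh W=O(1/P).
\]
Since $P\sinh W\asymp e^{\ell_i}$, this proves~\eqref{eq:defect}.

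As $\alpha>0$, we deduce that $M_i\leq M_{i+1}+Ce^{-\ell_i}$. Moreover $M_i\to0$ and $\ell_{i+1}-\ell_i\to\infty$. Summing the inequalities, we obtain
\begin{equation}\label{eq:small}
M_i\leq C'e^{-\ell_i}.
\end{equation}

Suppose that the shorter element $w$ of the pair is kept at infinitely many steps. After each such step, $w$ belongs to a pair with $\ell_i\geq3\ell(w)-O(1)$. Otherwise, the longer element is kept at every step from some point on. The successive lengths then satisfy the Fibonacci recursion up to $O(1)$. By~\eqref{eq:fib}, the shorter element $w$ of each pair satisfies $\ell_i=\varphi^2\ell(w)+O(1)$.

Since $3>\varphi^2$, in either case~\eqref{eq:small} gives $\alpha(w)\leq C''e^{-\varphi^2\ell(w)}$ for infinitely many simple closed geodesics $w$.
\end{proof}

\end{document}
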